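\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\indeg}{\mathrm{indeg}}
\newcommand{\outdeg}{\mathrm{outdeg}}

\title{Deterministic $(\Delta+\varepsilon\alpha)$-Edge-Coloring\\by Peeling Matchings off Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider edge-coloring of simple graphs with $n$ vertices, $m$ edges, maximum degree $\Delta$ and arboricity $\alpha$. For $1/\alpha\le\varepsilon<1$, Elkin and Khuzman~\cite{EK} showed how to compute a $(\Delta+\varepsilon\alpha)$-edge-coloring in $O\left(\frac{m\log n}{\varepsilon^7}\right)$ deterministic time, or in $O\left(\frac{m\log n}{\varepsilon}\right)$ expected time. Their proof rests on two $(\Delta+1)$-edge-coloring algorithms for sparse graphs, due to Kowalik~\cite{Kow} and to Bhattacharya et al.~\cite{BCPS}. We give a short proof that needs neither. It yields \emph{deterministic} time $O\left(\frac{m\log n}{\varepsilon}\right)$, and so implies both bounds at once.

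The new step is a greedy pass over forests. It lowers the maximum degree to $O(\alpha)$, and spends exactly one color for each unit by which the degree drops. After this step, the classical algorithm for bounded-degree graphs suffices.
\end{abstract}

\section{Introduction}

\subsection{General Graphs}
Let $G$ be a simple graph with $n$ vertices, $m$ edges and maximum degree $\Delta$. A \emph{proper $k$-edge-coloring} gives each edge one of $k$ colors, so that no color appears twice at a vertex. At least $\Delta$ colors are needed, and Vizing~\cite{Viz} proved that $\Delta+1$ are enough. Gabow et al.~\cite{GNK} compute a $(\Delta+1)$-edge-coloring in $O(m\Delta\log n)$ deterministic time. Much more recently, Assadi et al.\ obtained randomized time $O(m\log\Delta)$~\cite{ABB25} and deterministic time $m\cdot2^{O(\sqrt{\log\Delta})}\cdot\log n$~\cite{ABB26}. The last bound is not near-linear when $\Delta$ is polynomial in $n$, and so it does not subsume the deterministic results below.

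\subsection{Graphs with Bounded Arboricity}
For graphs of arboricity $\alpha$, Christiansen et al.~\cite{CRV} use $\Delta+2\alpha-2$ colors and $O(m\log\Delta)$ time. With $\Delta+1$ colors, Bhattacharya et al.~\cite{BCPS} achieve $O(m\alpha\log n)$ expected time, and Kowalik~\cite{Kow} achieves $O(m\alpha^7\log n)$ deterministic time. Elkin and Khuzman~\cite{EK} built on the last two algorithms to obtain a trade-off with $\Delta+\varepsilon\alpha$ colors, for all $1/\alpha\le\varepsilon<1$.

We give a simpler proof of their theorem, in which a single deterministic algorithm meets the better of their two time bounds (Theorem~\ref{thm:main}). The results of~\cite{BCPS,Kow} just quoted are its special case $\varepsilon=1/\alpha$. Table~\ref{tab} compares the bounds.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Reference & Colors & Time & Type\\ \hline
\cite{CRV} & $\Delta+2\alpha-2$ & $O(m\log\Delta)$ & Deterministic\\ \hline
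\cite{BCPS} & $\Delta+1$ & $O(m\alpha\log n)$ & Randomized\\ \hline
\cite{Kow} & $\Delta+1$ & $O(m\alpha^7\log n)$ & Deterministic\\ \hline
\cite{EK} & $\Delta+\varepsilon\alpha$ & $O(m\varepsilon^{-1}\log n)$ & Randomized\\ \hline
\cite{EK} & $\Delta+\varepsilon\alpha$ & $O(m\varepsilon^{-7}\log n)$ & Deterministic\\ \hline
\textbf{Here} & $\Delta+\varepsilon\alpha$ & $O(m\varepsilon^{-1}\log n)$ & Deterministic\\ \hline
\end{tabular}
\caption{Edge-coloring graphs of arboricity $\alpha$. Here $1/\alpha\le\varepsilon<1$.}
\label{tab}
\end{table}

\subsection{Technical Overview}
The algorithm of~\cite{EK} splits the graph into parts of arboricity $O(1/\varepsilon)$. These parts may still have huge degrees, and coloring them is the hard step. It is delegated to~\cite{Kow}, whose proof combines a discharging argument, an algorithmic form of Vizing's adjacency lemma, a decomposition from~\cite{ZNN} and a scheme for recoloring many edges together. The randomized bound needs the separate algorithm of~\cite{BCPS}.

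We remove the large degrees first, so that this step never arises. Split $G$ into $d=O(\alpha)$ rooted forests, with the children of each vertex spread evenly among them. In each forest, let every vertex offer the colors $1,\dots,t$ to the edges leading to its children. An offer fails only if the edge to the parent has that color already, and then the vertex sees the color anyway. Thus, with a separate palette for each forest, a vertex with many children sees \emph{all} $td$ colors. A vertex with few children is left with at most $d$ uncolored edges. Taking $td$ close to $\Delta-d$ leaves a graph of maximum degree $O(\alpha)$, and no color has been wasted.

We then split the remainder into parts of maximum \emph{degree} $O(1/\varepsilon)$, and color them by the algorithm of Gabow et al.~\cite{GNK}. This is the only coloring algorithm that we call. It makes no use of arboricity, and the proof in~\cite{EK} depends on it too, through the $(\Delta+1)$-edge-coloring algorithm of~\cite{Kow}.

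\subsection{Related Work}
Coloring by repeated halving of degrees goes back to Gabow~\cite{Gab}. Balancing incoming and outgoing edges simultaneously is the two-way degree-splitting of~\cite{EK}, and our last stage is essentially their $(1+\varepsilon)\Delta$-edge-coloring algorithm. We prove the splitting lemma by the folklore pairing argument for bipartite graphs, which needs no path decomposition.

The closest precedent for our peeling step is the technique of Zhou, Nakano and Nishizeki~\cite{ZNN}. As used in~\cite{Kow}, it partitions a graph into subgraphs whose maximum degrees are $O(\alpha)$ and sum to $\Delta$. Each of these must then be colored optimally. In our partition all subgraphs but one are matchings. Orientations of small outdegree were used to obtain forests of bounded degree by Wdowinski~\cite{Wdo}.

\subsection{Structure of the Paper}
Section~\ref{sec:prelim} fixes notation and states the theorem of Gabow et al. Section~\ref{sec:main} contains the algorithm and its analysis. For completeness, Appendix~\ref{app} proves the theorem of Gabow et al.\ as well. A reader who accepts that classical result can skip it.

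\section{Preliminaries}\label{sec:prelim}
All graphs are simple. Isolated vertices are discarded, also in subgraphs, so that linear time means time linear in the number of edges. The \emph{arboricity} $\alpha$ of $G$ is the least integer such that every set of $s\ge2$ vertices spans at most $\alpha(s-1)$ edges. In particular, every subgraph has a vertex of degree less than $2\alpha$.

Repeatedly delete a vertex of minimum degree, and direct its remaining edges away from it. This gives an acyclic orientation in which all outdegrees are less than $2\alpha$. It takes $O(m)$ time if the vertices are kept in buckets by degree~\cite{MB}. We call it the \emph{degeneracy orientation}. We write $\indeg(v)$ and $\outdeg(v)$ for the numbers of edges entering and leaving $v$.

\begin{theorem}[Bounded-degree graphs~\cite{GNK}]\label{thm:gabow}
A proper $(\Delta+1)$-edge-coloring of a graph with $n$ vertices, $m$ edges and maximum degree $\Delta$ can be computed deterministically in $O(m\Delta\log n)$ time.
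\end{theorem}

\section{Arboricity-Dependent Edge-Coloring}\label{sec:main}

\subsection{Splitting Graphs and Coloring Forests}
The algorithm has two elementary subroutines.

\begin{lemma}[Procedure \textsc{Split}]\label{lem:split}
Let $q$ be a power of two. The $m$ edges of an oriented graph can be partitioned into $q$ parts in $O(m\log(2q))$ time so that, in each part, every vertex $v$ has $\lfloor\indeg(v)/q\rfloor$ or $\lceil\indeg(v)/q\rceil$ incoming edges, and $\lfloor\outdeg(v)/q\rfloor$ or $\lceil\outdeg(v)/q\rceil$ outgoing edges.
\end{lemma}

\begin{proof}
Let $q=2$. At every vertex, pair up the incoming edges and pair up the outgoing edges, leaving at most one of each kind unpaired. The pairs formed at heads are a matching on the set of edges, and so are the pairs formed at tails. A union of two matchings is bipartite. Hence in linear time we can divide the edges into two parts that separate every pair, and these parts are as required.

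For larger $q$, halve recursively, dropping empty parts. The bounds follow from $\lfloor\lfloor x/2\rfloor/r\rfloor=\lfloor x/(2r)\rfloor$ and $\lceil\lceil x/2\rceil/r\rceil=\lceil x/(2r)\rceil$.
\end{proof}

\begin{lemma}[Procedure \textsc{Color-Forest}]\label{lem:forest}
Given a rooted forest and an integer $t\ge0$, in linear time we can properly color some of its edges with colors $1,\dots,t$, so that each vertex with $j$ children is incident to at least $\min\{j,t\}$ colored edges.
\end{lemma}

\begin{proof}
Visit the vertices from the roots down. At a vertex $v$ with $j$ children, for $i=1,\dots,\min\{j,t\}$, give color $i$ to the edge to the $i$th child, unless the edge from $v$ to its parent has color $i$. No color appears twice at $v$, and each of $1,\dots,\min\{j,t\}$ appears once.
\end{proof}

\subsection{The Algorithm}
Algorithm~\ref{alg} is the entire procedure. It does not need to know $\alpha$. A color is \emph{fresh} if it belongs to no earlier palette.

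\begin{algorithm}[H]
\caption{Procedure \textsc{Peel-and-Color}$(G,\varepsilon)$}\label{alg}
\begin{algorithmic}[1]
\State give $G$ its degeneracy orientation
\State $d\gets$ the least power of two that is at least the maximum outdegree
\State $t\gets$ the least non-negative integer with $\Delta-td<2d$
\State $F_1,\dots,F_d\gets\textsc{Split}(G,d)$
\State run \textsc{Color-Forest} on each $F_i$, with $t$ fresh colors
\State $H\gets$ the subgraph formed by the uncolored edges
\State $q\gets$ the largest power of two that is at most $\max\{1,\varepsilon d/12\}$
\State $H_1,\dots,H_q\gets\textsc{Split}(H,q)$
\State color each $H_i$ with $\Delta(H_i)+1$ fresh colors, by Theorem~\ref{thm:gabow}
\end{algorithmic}
\end{algorithm}

Note that $d<4\alpha$. By Lemma~\ref{lem:split}, each $F_i$ has outdegrees at most $\lceil d/d\rceil=1$. As the orientation is acyclic, $F_i$ is a rooted forest whose edges point from children to parents. Thus line~5 is well defined.

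\subsection{Analysis of the Algorithm}
Let $D=\Delta-td$, so that $D<2d$. We first show that the $td$ colors of line~5 are used without loss.

\begin{lemma}[Peeling]\label{lem:peel}
The maximum degree of $H$ is at most $D$.
\end{lemma}

\begin{proof}
This is clear if $t=0$. Otherwise $D\ge d$, by the minimality of $t$. Fix a vertex $v$, and let $j_i$ be its number of children in $F_i$. By Lemma~\ref{lem:split} these numbers differ by at most one. So either all of them are at least $t$, or all of them are at most $t$.

In the first case, Lemma~\ref{lem:forest} colors at least $td$ edges at $v$, and $\deg_H(v)\le\Delta-td=D$. In the second case, it colors at least $\sum_i j_i=\indeg(v)$ edges at $v$, and $\deg_H(v)\le\outdeg(v)\le d\le D$.
\end{proof}

\begin{theorem}[Trade-off]\label{thm:main}
Let $G$ have $n$ vertices, $m$ edges, maximum degree $\Delta$ and arboricity $\alpha$, and let $0<\varepsilon\le1$. Procedure \textsc{Peel-and-Color} properly edge-colors $G$ with at most $\Delta+\max\{1,\varepsilon\alpha\}$ colors, in $O\left(\frac{m\log n}{\varepsilon}\right)$ deterministic time. In particular, for $\varepsilon\ge1/\alpha$ it computes a proper $(\Delta+\varepsilon\alpha)$-edge-coloring.
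\end{theorem}

\begin{proof}
All edges get colored, and the coloring is proper because the palettes are disjoint. By Lemmas~\ref{lem:split} and~\ref{lem:peel}, the degree of a vertex $v$ in $H_i$ is at most
\begin{equation}\label{eq:deg}
\left\lceil\frac{\indeg_H(v)}{q}\right\rceil+\left\lceil\frac{\outdeg_H(v)}{q}\right\rceil\le\frac{D+2(q-1)}{q}.
\end{equation}
Hence the number of colors is at most
\[
td+\bigl(D+2(q-1)\bigr)+q=\Delta+3q-2.
\]
If $q=1$, this is $\Delta+1$. Otherwise $3q\le\varepsilon d/4<\varepsilon\alpha$.

Lines 1--8 take $O(m\log(2d))=O(m\log n)$ time. Since $q>\varepsilon d/24$ and $D<2d$, inequality~\eqref{eq:deg} gives $\Delta(H_i)<48/\varepsilon+2$. The graphs $H_i$ have at most $m$ edges in total, so by Theorem~\ref{thm:gabow} line~9 takes $O\left(\frac{m\log n}{\varepsilon}\right)$ time.
\end{proof}

Theorem~\ref{thm:main} implies both the deterministic and the randomized $(\Delta+\varepsilon\alpha)$-edge-coloring bounds of~\cite{EK}, over their whole range $1/\alpha\le\varepsilon<1$. Their version with $\Delta+3\cdot2^h$ colors, for $h\le\log\alpha$, follows by taking $\varepsilon=2^h/\alpha$. Taking $\varepsilon=1/\alpha$ gives a $(\Delta+1)$-edge-coloring in $O(m\alpha\log n)$ deterministic time.

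\begin{thebibliography}{ABB+26}

\bibitem[ABB+25]{ABB25}
S.~Assadi, S.~Behnezhad, S.~Bhattacharya, M.~Costa, S.~Solomon, and T.~Zhang.
Vizing's theorem in near-linear time. In \emph{Proc.\ STOC}, 2025.

\bibitem[ABB+26]{ABB26}
S.~Assadi, S.~Behnezhad, S.~Bhattacharya, M.~Costa, S.~Solomon, and T.~Zhang.
Vizing's theorem in deterministic almost-linear time. arXiv:2510.12619.

\bibitem[BCPS24]{BCPS}
S.~Bhattacharya, M.~Costa, N.~Panski, and S.~Solomon.
Density-sensitive algorithms for $(\Delta+1)$-edge coloring. In \emph{Proc.\ ESA}, 2024. arXiv:2307.02415.

\bibitem[CRV23]{CRV}
A.~B.~G. Christiansen, E.~Rotenberg, and J.~Vlieghe.
Sparsity-parameterised dynamic edge colouring. arXiv:2311.10616, 2023.

\bibitem[EK24]{EK}
M.~Elkin and A.~Khuzman.
Deterministic simple $(\Delta+\varepsilon\alpha)$-edge-coloring in near-linear time. arXiv:2401.10538, 2024.

\bibitem[Gab76]{Gab}
H.~N. Gabow.
Using Euler partitions to edge color bipartite multigraphs. \emph{International Journal of Computer \& Information Sciences}, 5(4):345--355, 1976.

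\bibitem[GNK+85]{GNK}
H.~N. Gabow, T.~Nishizeki, O.~Kariv, D.~Leven, and O.~Terada.
Algorithms for edge-coloring graphs. Technical report, Tohoku University, 1985.

\bibitem[Kow24]{Kow}
{\L}.~Kowalik.
Edge-coloring sparse graphs with $\Delta$ colors in quasilinear time. In \emph{Proc.\ ESA}, 2024. arXiv:2401.13839.

\bibitem[MB83]{MB}
D.~W. Matula and L.~L. Beck.
Smallest-last ordering and clustering and graph coloring algorithms. \emph{Journal of the ACM}, 30(3):417--427, 1983.

\bibitem[Sin19]{Sin}
C.~Sinnamon.
Fast and simple edge-coloring algorithms. arXiv:1907.03201, 2019.

\bibitem[Viz64]{Viz}
V.~G. Vizing.
On an estimate of the chromatic class of a $p$-graph. \emph{Diskret.\ Analiz}, 3:25--30, 1964.

\bibitem[Wdo21]{Wdo}
R.~Wdowinski.
Orientation-based edge-colorings and linear arboricity of multigraphs. arXiv:2108.11816, 2021.

\bibitem[ZNN96]{ZNN}
X.~Zhou, S.~Nakano, and T.~Nishizeki.
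Edge-coloring partial $k$-trees. \emph{Journal of Algorithms}, 21(3):598--617, 1996.

\end{thebibliography}

\appendix

\section{Edge-Coloring Bounded-Degree Graphs}\label{app}
Here we prove Theorem~\ref{thm:gabow}. The argument is not new. It follows Gabow et al.~\cite{GNK} and Sinnamon~\cite{Sin}, with three-vertex u-fans (``forks'' below) in the manner of~\cite{ABB25}.

We maintain a proper partial coloring from the palette $\{1,\dots,\Delta+1\}$. A vertex $x$ \emph{misses} a color $c$ if no edge at $x$ has that color, and the pair $(x,c)$ is then \emph{free}. Each vertex misses more colors than it has uncolored edges.

\begin{lemma}[One round]\label{lem:round}
Let $a$ be a color, and let $W$ be the set of vertices that miss $a$ and have an uncolored edge. After a one-time initialization in $O(n\Delta)$ time, the number of colored edges can be increased by at least $|W|/8$ in $O(m)$ time.
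\end{lemma}

\begin{proof}
A \emph{fan} consists of a center $v$, distinct neighbors $x_0,\dots,x_k$ of $v$ (its leaves), and free pairs $(x_0,c_0),\dots,(x_k,c_k)$, where $vx_0$ is uncolored and $vx_{j+1}$ has color $c_j$ for all $j<k$. \emph{Shifting to $x_\ell$} uncolors $vx_\ell$ and colors $vx_j$ with $c_j$ for all $j<\ell$. This keeps the coloring proper and preserves the number of edges of each color. The only free pairs that it uses up are $(x_j,c_j)$ with $j<\ell$.

We store two kinds of \emph{gadgets}, each with a \emph{type} $b\ne a$.
\begin{itemize}
\item A \emph{closed fan} is a fan whose center $v$ misses $a$, and in which $c_i=c_k=b$ for some $i<k$. It \emph{owns} $(v,a)$ and all the pairs $(x_j,c_j)$. Its \emph{terminals} are $v,x_i,x_k$.
\item A \emph{fork} consists of two uncolored edges $vx,v'x$, where the centers $v,v'$ miss $a$ and the leaf $x$ misses $b$. It owns $(v,a),(v',a),(x,b)$. Its terminals are $v,v',x$.
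\end{itemize}

\emph{Stage 1: collecting gadgets.} Throughout this stage no pair is owned twice, no leaf of a stored gadget misses $a$, and no two stored closed fans share a leaf. Hence the stored gadgets are edge-disjoint.

While $W\ne\emptyset$, remove a vertex $v$ from $W$ and grow a fan from an uncolored edge $vx_0$. On reaching a leaf $x=x_k$, set $c_k=a$ if $x$ misses $a$. Otherwise choose a free pair $(x,c_k)$ that no fork owns. One exists, because each fork with leaf $x$ has its own uncolored edges at $x$. Then apply the first rule that fits. Rules 1--3 end the treatment of $v$.
\begin{enumerate}
\item If $x$ is a leaf of a stored closed fan with center $v'$, shift both fans to $x$, and replace the stored fan by the fork $vx,v'x$ of type $c_k$.
\item If $v$ misses $c_k$, shift to $x$ and color $vx$ with $c_k$. If $c_k=a$, also remove $x$ from $W$ and discard the gadget owning $(x,a)$, if there is one.
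\item If $c_k=c_i$ for some $i<k$, store the fan as a closed fan.
\item Otherwise the edge of color $c_k$ at $v$ leads to a new leaf $x_{k+1}$, and we continue.
\end{enumerate}
No edge at $v$ lies in an earlier gadget, since $v$ is neither a center nor a leaf of one. The pairs used up are not owned by any gadget that remains. No edge of color $a$ is recolored, and the edges at vertices that remain in $W$ are untouched. So the stored gadgets stay valid and the invariants persist. Every original vertex of $W$ ends up as a center, except for at most three per edge colored by Rule~2.

\emph{Stage 2: using gadgets.} Take the types $b$ one at a time. While a gadget of type $b$ is stored, consider the subgraph of edges colored $a$ or $b$. Each terminal of the gadget is an end of a path component of this subgraph, possibly a single vertex. Traverse these at most three paths, and discard every other gadget that owns a pair $(z,a)$ or $(z,b)$ with $z$ on them. Each path carries exactly two such free pairs, and the current gadget owns three of them. So at most three gadgets are discarded. Now color one more edge as follows, and delete the current gadget. To \emph{flip} a path is to exchange $a$ and $b$ on it.
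\begin{itemize}
\item For a fork, flip the path of $x$, so that $x$ misses $a$. One of $v,v'$ is not on this path and still misses $a$. Color its edge to $x$ with $a$.
\item For a closed fan, flip the path of $v$, so that $v$ misses $b$ and $vx_{i+1}$ has color $a$. The colors $c_j$ with $j\ne i,k$ differ from $a$ and $b$, and are unaffected. If $x_i$ is not on the path, shift to $x_i$ and color $vx_i$ with $b$. Otherwise $x_i$ is the other end of the path. Then $x_i$ now misses $a$, and $x_k$ still misses $b$. Replace $c_i$ by $a$, shift to $x_k$, and color $vx_k$ with $b$.
\end{itemize}
The remaining gadgets keep their pairs. Their centers lie off the traversed paths, so they also keep the colors of their edges. Each newly colored edge costs at most four gadgets, and so at most eight centers. Thus the two stages together color at least $|W|/8$ more edges.

\emph{Running time.} For each vertex and color, record the incident edge of that color or the owner of the free pair. At each vertex, keep the closed fan of which it is a leaf, if any, and a doubly linked list of the missing colors not owned by forks. These structures take $O(n\Delta)$ time to initialize and $O(1)$ time per update. Each $v\in W$ grows one fan, so all the work other than traversing and flipping paths takes $O(m)$ time.

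When we use a gadget of type $b$, edges colored $a$ or $b$ change only between vertices of the traversed paths, and no remaining gadget of type $b$ has a terminal there. Hence the paths traversed for different gadgets of type $b$ are distinct components of the two-colored subgraph as it was when type $b$ began. Their total length is $O(m_b+g_b)$, where $m_b$ counts the edges of color $b$ and $g_b$ counts the gadgets of type $b$ at that moment. Treating earlier types does not change $m_b$. Therefore $\sum_b(m_b+g_b)\le m+n=O(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gabow}]
Start with all edges uncolored, and suppose that $u$ uncolored edges remain. Their endpoints have at least $2u$ free pairs in total, so some color $a$ has $|W|\ge2u/(\Delta+1)$. We find such a color in $O(m)$ time, by choosing the color that is present at the fewest of these endpoints. Lemma~\ref{lem:round} then multiplies $u$ by at most $1-\frac{1}{4(\Delta+1)}$. After $O(\Delta\log n)$ rounds, each taking $O(m)$ time, every edge is colored.
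\end{proof}

\end{document}
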